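\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large Adaptive group testing with two defectives: exact thresholds for large populations and asymptotic optimality in all graphs\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, for all sufficiently large $n$, the exact number of adaptive group tests needed to find two defective items among $n$. Each test reports whether a chosen subset contains a defective. For large $s$, the largest population searchable with $2s-1$ tests is $2^s-1$, and the largest searchable with $2s$ tests is $\lfloor\frac12+\frac12\sqrt{2^{2s+3}-3\cdot2^{s+2}+9}\rfloor$. The proof rests on a general theorem about the search for an unknown edge: for an absolute constant $\eta>0$ and all large $k$, every graph with at most $2^k-2^{(1-\eta)k}$ edges can be searched with $k$ tests. For tests that count the defectives, we show that Aigner's majorization condition for star forests, recently proved insufficient, always suffices with one additional test. None of the proofs uses a computer.
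\end{abstract}

\section{Introduction}\label{sec:1}

Suppose that exactly two of $n$ items are defective. A test pools a set of items, which may be chosen after seeing the earlier answers. A \emph{classical} test says whether the pool contains a defective, and a \emph{quantitative} test says how many it contains. Aigner \cite{A86,A88} treated both problems as searches for an unknown edge in the graph $G$ of possible defective pairs. Write $c(G)$ and $M(G)$ for the least worst-case numbers of classical and quantitative tests, respectively. The unrestricted problem is the case $G=K_n$.

The basic question in either model is how large a population a given budget of tests can handle. For quantitative tests, Florin, Ho and Jiang \cite{FHJ22} found the growth rate, and Karpelevitch \cite{Kar26b} found the exact maxima through ten tests. Our starting point is his work on star forests \cite{Kar26a}, which shows that integer rounding can defeat a natural necessary condition for solvability. For classical tests the question goes back to Sobel \cite{S68}. To our knowledge the exact answer has been known for only finitely many budgets; see \cite{DH00}. Our main result gives it for every large budget. Put $n_t=\max\{n:c(K_n)\le t\}$.

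\begin{theorem}[exact thresholds]\label{thm:main}
For all sufficiently large $s$,
\[
 n_{2s-1}=2^s-1,\qquad
 n_{2s}=\left\lfloor\frac{1+\sqrt{2^{2s+3}-3\cdot2^{s+2}+9}}{2}\right\rfloor .
\]
\end{theorem}

Thus the counting bound $\binom n2\le2^t$ overestimates $n_t$ by one at large odd budgets, and by one or two at large even budgets. Chang, Hwang and Lin \cite{CHL82} showed that the counting bound is not attained for $t\ge4$, and gave a strategy reaching a fixed fraction of it. The best earlier lower bound that we know is that of Deppe and Lebedev \cite{DL13}, $n_t\ge\lfloor2^{(t+1)/2}-t\,2^{t/4}\rfloor$. The upper bounds in Theorem~\ref{thm:main} are elementary, so its content is the strategy. The even case uses the Subspace Theorem and gives no explicit starting budget.

The strategy passes through graphs whose structure we do not control. We therefore prove that the counting bound is asymptotically exact for every graph.

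\begin{theorem}[asymptotic optimality]\label{thm:all}
There is an absolute constant $\eta>0$ such that, for all sufficiently large $k$, every graph $G$ with at most $2^k-2^{(1-\eta)k}$ edges has $c(G)\le k$.
\end{theorem}

Alth\"ofer and Triesch \cite{AT93} proved that $c(G)$ is within a constant of $\log_2e(G)$, where $e(G)$ counts edges. Damaschke \cite{D94} and Triesch \cite{T96} proved $c(G)\le\lceil\log_2e(G)\rceil+1$. Chang and Hwang \cite{CH81} showed that complete bipartite graphs need no extra test, and conjectured the same for all bipartite graphs. Juan and Chang \cite{JC07} verified this for bipartite graphs with up to roughly $\frac34\,2^k$ edges at budget $k$. Theorem~\ref{thm:all} raises that fraction to $1-o(1)$ and does not require bipartiteness. It does not cover edge counts immediately below a power of two, where it would be false for $K_{2^s}$.

Our last result returns to quantitative tests. Let $F(a)$ be the disjoint union of stars with $a_1\ge a_2\ge\cdots$ leaves. Aigner \cite{A88} proved that $M(F(a))\le k$ forces $a$ to be weakly majorized by a canonical partition $N(k)$, written $a\preceq_wN(k)$. He conjectured the converse, which Karpelevitch \cite{Kar26a} refuted for every $k\ge6$. The failure never costs more than one test.

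\begin{theorem}[majorization within one test]\label{thm:stars}
For every $k\ge0$, if $a\preceq_wN(k)$ then $M(F(a))\le k+1$.
\end{theorem}

This theorem has a short proof, independent of the other two. We make no claim about $M(K_n)$.

The obstacle in Theorem~\ref{thm:main} is rounding. After the first test one must search a complete split graph with fewer than $n$ answer sequences to spare, and sometimes with $o(n)$. Moving a single item into a pool changes the number of surviving pairs by an amount of order $n$. Almost all later tests must therefore halve the candidates exactly. We spend the spare sequences on a bounded number of branches. Every state leaving those branches receives two classes of vertices whose degrees are coprime, and this structure allows exact halving and renews itself. Eventually one vertex has many leaves. These leaves can take any unused answer sequences, so a rooted form of Theorem~\ref{thm:all} completes the search.

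Section~\ref{sec:2} introduces rooted strategies. Section~\ref{sec:3} proves Theorem~\ref{thm:all}. Section~\ref{sec:4} treats complete split graphs, and Section~\ref{sec:5} deduces Theorem~\ref{thm:main}. Section~\ref{sec:6} proves Theorem~\ref{thm:stars}, and Section~\ref{sec:7} lists open questions. Tests are classical in Sections~\ref{sec:2}--\ref{sec:5}.

\section{Rooted strategies and transcripts}\label{sec:2}

All graphs are finite and simple. We describe a test by the set $W$ of vertices \emph{not} pooled, so the answer says whether the unknown edge lies inside $W$. The test has two children. The \emph{inner} child $G[W]$ is the induced subgraph. The \emph{outer} child $G\langle W\rangle$ consists of the remaining edges. A graph is solvable at budget $k$ if $c(G)\le k$, and its \emph{slack} at that budget is $2^k-e(G)$. A strategy for a graph also works for its subgraphs.

A \emph{rooted} graph has a distinguished vertex $r$. A rooted strategy uses only sets $W$ containing $r$, and $c_r(G)$ is the least worst-case cost of such a strategy. Any graph can be rooted at a new isolated vertex. A graph is \emph{$\Delta$-degenerate} if its vertices can be ordered so that each has at most $\Delta$ earlier neighbors.

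\subsection{Leaves at the root}

The \emph{transcript} of an edge is the sequence of answers it produces. The following use of spare transcripts is the classical analogue of \cite[Lemma 2.2]{Kar26b}; compare \cite[Lemma 2.1]{Kar26a}.

\begin{lemma}[free leaves]\label{lem:leaves}
Let $G$ be obtained from $G_0$ by attaching leaves to the root. If $c_r(G_0)\le k$ and $e(G)\le2^k$, then $c_r(G)\le k$.
\end{lemma}

\begin{proof}
Extend a rooted strategy for $G_0$ to a full binary tree of depth $k$, using arbitrary sets containing $r$. Assign distinct unused transcripts to the new leaves. At each node, put a new leaf in $W$ exactly when its transcript passes through the node and continues to the inner child. Since $r\in W$, each new edge produces its assigned transcript.
\end{proof}

\subsection{A constant overhead}

The next lemma is a crude rooted version of the bounds in \cite{AT93,D94,T96}, proved by the familiar deletion of vertices of least degree.

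\begin{lemma}[constant overhead]\label{lem:crude}
If $e(G)\le2^{k-19}$, then $c_r(G)\le k$.
\end{lemma}

\begin{proof}
Assume $e=e(G)\ge1$, and let $d$ be the least positive degree of a vertex other than $r$. That vertex and its neighbors include $d$ vertices of degree at least $d$, so $d\le\sqrt{2e}$. Delete such vertices successively until at most $e/2$ edges remain. This gives a test whose children have at most $e/2+\sqrt{2e}\le(\sqrt{e/2}+1)^2$ edges. After $k-19$ such tests, at most $(3+\sqrt2)^2<20$ edges remain. Any two edges can be separated by pooling a vertex other than $r$ that belongs to just one of them. Eighteen further tests therefore suffice.
\end{proof}

\subsection{Forests with a root}

Forests attain the counting bound \cite{A88}. We need this with an added root, and then with a few additional edges.

\begin{lemma}[rooted forests]\label{lem:forest}
If $G-r$ is a forest and $e(G)\le2^k$, then $c_r(G)\le k$.
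\end{lemma}

\begin{proof}
Assume $k\ge1$. Attach leaves to the root until $e(G)=2^k=2h$, and discard isolated vertices other than $r$. By induction it suffices to find $W\ni r$ spanning exactly $h$ edges. Put $F=G-r$. Any subforest of $F$ can be ordered, beginning at any vertex, so that each vertex has at most one earlier neighbor. Adding its vertices to $\{r\}$ in this order raises the edge count by at most one at the first step, and by at most two at later steps.

Suppose that some $v\ne r$ has degree one in $G$. Order $F-v$, beginning with the neighbor of $v$ unless that neighbor is $r$. Some resulting set contains this neighbor and spans $h-1$ or $h$ edges. Add $v$ if necessary.

Otherwise every vertex of $F$ has degree at least two in $G$. Take a leaf $v$ of $F$, with neighbor $w$ in $F$. Then $v$ is also adjacent to $r$. If $e(G-v-w)\ge h-1$, an ordering of $F-v-w$ gives a set spanning $h-1$ or $h$ edges, and adding $v$ adds exactly one edge. If not, $w$ has degree at least $h+1$, so it has at least $h$ neighbors in $F$. These are pairwise nonadjacent and each meets a further edge. This gives $e(G)\ge2h+1$, a contradiction.
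\end{proof}

From now on put $C=2^{24}$.

\begin{lemma}[few additional edges]\label{lem:few}
Suppose that $G-r$ becomes a forest after $m$ edges are deleted. If $k\ge1$ and $e(G)+C(m+k)\le2^k$, then $c_r(G)\le k$.
\end{lemma}

\begin{proof}
The hypothesis forces $k>24$, and we induct on $k$. Let $U$ consist of $r$ and the endpoints of the $m$ edges. A set $W\supseteq U$ spans at most $2|W|$ other edges. If $|W|\ge2|U|$, some vertex of $W\setminus U$ therefore has degree at most eight in $G[W]$. If $|W|<2|U|$, then $e(G[W])\le9m+4$.

Begin with $W=V(G)$. Remove vertices outside $U$ of current degree at most eight, as long as the outer child has at most $2^{k-1}$ edges. The outer child contains none of the $m$ edges, so Lemma~\ref{lem:forest} solves it. If the process stops because of the size restriction, the inner child has at most $e(G)-2^{k-1}+8$ edges and satisfies the hypothesis at budget $k-1$. Otherwise it has at most $9m+4\le9\cdot2^k/C\le2^{k-20}$ edges, and Lemma~\ref{lem:crude} applies.
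\end{proof}

\section{Asymptotic optimality in all graphs}\label{sec:3}

We give each graph a weight consisting of its edge count and a penalty for not being a forest. A suitable test lowers the total penalty, which lets us raise its price at the next budget. At the start the price is negligible. At the end it provides the slack required by Lemma~\ref{lem:few}. We apply this idea twice, with different penalties.

\subsection{Balancing a test}

\begin{lemma}[balancing]\label{lem:balance}
Let $\fin,\fout$ be real functions on the sets $W$ with $W^-\subseteq W\subseteq W^+$. Suppose that
\[
 \fin(W^-)\le T,\qquad \fout(W^+)\le T,\qquad
 \fin(W)+\fout(W)\le2T\quad\text{for all }W,
\]
and that adding one vertex raises $\fin$ by at most $\ell\ge0$. Then both functions are at most $T+\ell$ at some $W$.
\end{lemma}

\begin{proof}
If $\fin(W^+)\le T$, take $W^+$. Otherwise add the vertices of $W^+\setminus W^-$ one at a time, and stop when $\fin$ first exceeds $T$.
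\end{proof}

The sets $W^\pm$ will come from independent random labels on vertices. Suppose that $Y=\sum_iY_i$, where $0\le Y_i\le w_i$ and each $Y_i$ depends on at most three labels. If the terms depending on any one label have $\sum w_i\le\ell$, then summing covariances gives
\begin{equation}\label{eq:var}
 \operatorname{Var}Y\le3\ell\sum_iw_i .
\end{equation}

\subsection{Graphs of small degeneracy}

\begin{proposition}[small degeneracy]\label{prop:sparse}
Put $\beta=10^{-4}$ and let $k$ be sufficiently large. Suppose that $G-r$ becomes $2^{\beta k}$-degenerate after $m$ edges are deleted. If $e(G)+Cm\le2^k-2^{(1-\beta)k}$, then $c_r(G)\le k$.
\end{proposition}

\begin{proof}
Mark the $m$ edges and put $\Delta=2^{\beta k}$. Order $G-r$ so that each vertex has at most $\Delta$ earlier neighbors along unmarked edges. A \emph{fork} is a pair of unmarked edges joining a vertex, its centre, to two earlier vertices, its ends. Each edge lies in at most $\Delta$ forks. For a subgraph $H$, let $m(H)$ count its marked edges and $\Pi(H)$ its forks. Put
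\[
 j_0=\lceil k/2\rceil,\qquad \gamma=1+\tfrac1{2000},\qquad \mu_j=C\gamma^{j_0-j},\qquad
 w_j(H)=e(H)+Cm(H)+\mu_j\Pi(H).
\]
We claim that, if $j_0<j\le k$ and $w_j(H)\le2^j$, some rooted test has both children $H'$ satisfying
\begin{equation}\label{eq:step2}
 w_{j-1}(H')\le\tfrac12w_j(H)+2^{0.99j}.
\end{equation}

First we deduce the proposition. Since $\log_2\gamma>7\beta$, we have $\mu_k\Pi(G)=o(2^{(1-\beta)k})$. The errors in \eqref{eq:step2} increase $w_j/2^j$ by $O(2^{-0.005k})$ in total. Hence every state reached satisfies $w_j\le2^j(1-2^{-\beta k-1})$. At budget $j_0$, deleting at most $m(H)+\Pi(H)$ edges from $H-r$ leaves each vertex with at most one earlier neighbor. What remains is a forest, and Lemma~\ref{lem:few} applies.

To prove the claim, weight edges and forks as in $w_{j-1}$, and call a quantity negligible if it is $O(2^{0.96j})$. Let $B$ consist of $r$ and the vertices of degree greater than $2^{0.9j}$ in $H$. Then $|B|=O(2^{0.1j})$. The edges inside $B$ and the forks with centre in $B$ have negligible total weight. The edges and forks meeting any one vertex outside $B$ have weight at most $2^{0.91j}$.

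Independently label each vertex outside $B$ \emph{kept} with probability $1/10$, \emph{dropped} with probability $1/10$, and free otherwise. We define $W^-\subseteq W^+$ in two cases. Call a fork \emph{broken} if its centre and one end lie in $W^-$ and the other end lies outside $W^+$. Write $\Pi=\Pi(H)$.

Suppose first that at least $\Pi/2$ forks have an end outside $B$. Let $W^-$ consist of $B$ and the kept vertices, and let $W^+$ omit just the dropped vertices. The expected number of broken forks is at least $\Pi/2000$. Any edge or fork belongs to $H\langle W^+\rangle$ with probability at most $3/10$.

Otherwise at least $\Pi/2$ forks have both ends in $B$. A random partition of $B\setminus\{r\}$ shows that there is one, $B_1\cup B_2$, for which at least $\Pi/4$ forks have an end in each part. Consider the two outer children of $V(H)\setminus B_1$ and $V(H)\setminus B_2$. An edge not inside $B$ belongs to at most one of them. A fork with centre outside $B$ belongs to the $i$th only if both its ends lie in $B_i$. Their weights thus sum to at most $e(H)+Cm(H)+\frac34\mu_{j-1}\Pi\le w_j(H)$, up to a negligible amount. Name the parts so that the second child is the lighter. Put $W^+=V(H)\setminus B_2$, and let $W^-$ consist of $r$, $B_1$ and the kept vertices. The expected number of broken forks is at least $\Pi/40$, up to a negligible amount.

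In both cases an edge or fork not inside $B$ belongs to $H[W^-]$ with probability at most $1/10$. By \eqref{eq:var} and Chebyshev's inequality, some labelling satisfies, up to negligible errors,
\[
 w_{j-1}(H[W^-])\le\tfrac12w_j(H),\qquad
 w_{j-1}(H\langle W^+\rangle)\le\tfrac12w_j(H),
\]
and has broken forks of total weight at least $\mu_{j-1}\Pi/2000$. A broken fork belongs to neither child of any set between $W^-$ and $W^+$. Since $\gamma(1-1/2000)<1$, the weights of these two children sum to at most $w_j(H)$ plus a negligible amount. No vertex of $W^+\setminus W^-$ lies in $B$. Lemma~\ref{lem:balance} now gives \eqref{eq:step2}.
\end{proof}

\subsection{Reducing the degeneracy}

The following statement implies Theorem~\ref{thm:all}.

\begin{theorem}[rooted form]\label{thm:rooted}
Put $\eta=\beta/2000$. For all sufficiently large $k$, every rooted graph with $e(G)\le2^k-2^{(1-\eta)k}$ has $c_r(G)\le k$.
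\end{theorem}

\begin{proof}
For a subgraph $H$, let $\Phi(H)$ be the minimum of $\sum_vd^+(v)^{3/2}$ over all orientations of $H-r$, where $d^+$ is the out-degree. In a minimizing orientation every edge $v\to u$ has $d^+(u)\ge d^+(v)-1$, since otherwise reversing it lowers the sum. It follows that $d^+(v)\le\sqrt{e(H)}$ and $\Phi(H)\le e(H)^{5/4}$. Put
\[
 \Delta=2^{\beta k/200},\qquad j_0=\lceil k/50\rceil,\qquad
 \lambda_j=\Delta^{-1}1.2^{\,j_0-j},\qquad w_j(H)=e(H)+\lambda_j\Phi(H).
\]
We claim that, if $j_0<j\le k$ and $w_j(H)\le2^j$, some rooted test has both children $H'$ satisfying
\begin{equation}\label{eq:step1}
 w_{j-1}(H')\le\tfrac12w_j(H)+2^j\Delta^{-1/5}.
\end{equation}

Assume the claim. Since $0.98\log_21.2>0.257$, we have $\lambda_k\Phi(G)=O(2^{0.993k})$. Also $\Delta^{-1/5}=2^{-2\eta k}$. Every state reached therefore satisfies $w_j\le2^j(1-2^{-\eta k-1})$. At budget $j_0$ this gives
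\[
 e(H)+\Phi(H)/\Delta\le2^{j_0}-2^{(1-\beta)j_0}.
\]
In a minimizing orientation, delete the edges whose tail has out-degree greater than $\Delta^3$. Their number $m$ is at most $\Phi(H)\Delta^{-3/2}$, so $Cm\le\Phi(H)/\Delta$. The rest of $H-r$ is $2\Delta^3$-degenerate, and $2\Delta^3\le2^{\beta j_0}$. Proposition~\ref{prop:sparse} solves $H$.

To prove the claim, fix a minimizing orientation. Give each edge of $H-r$ with tail $v$ the \emph{surcharge} $\lambda_j\sqrt{d^+(v)}$, so that the surcharges sum to $\lambda_j\Phi(H)$. Call a quantity negligible if it is $O(2^j/\sqrt\Delta)$. Let $B$ consist of $r$ and the vertices of degree greater than $2^j/\sqrt\Delta$. Let $S$ consist of the vertices outside $B$ with $d^+\ge\Delta-1$. Then $|B|=O(\sqrt\Delta)$ and $|S|=O(2^j/\Delta)$, so the number of edges joining $B$ to $B\cup S$ is negligible.

Call an edge \emph{charged} if neither endpoint is in $B$ and its tail has out-degree at least $\Delta$. Both endpoints then lie in $S$. The surcharges of all other edges have negligible sum, for three reasons. Tails of out-degree below $\Delta$ contribute at most $\lambda_j\sqrt\Delta\,2^j$. Tails in $B$ contribute at most $|B|2^{3j/4}$. Any other tail sends a fraction at most $|B|/\Delta$ of its edges into $B$. The charged edges at one vertex also have negligible total surcharge: those leaving it contribute at most $2^{3j/4}$, and each one entering it carries at most a $1/\Delta$ fraction of the total surcharge of its tail.

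Independently label each vertex of $S$ kept with probability $0.7$, dropped with probability $0.29$, and free otherwise. Let $W^-$ consist of $B$ and the kept vertices, and let $W^+$ omit just the dropped vertices. The tail $v$ of a charged edge has all its out-neighbors in $B\cup S$, and $|B|=o(\Delta)$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ every such $v$ has at most $0.711d^+(v)$ out-neighbors in $W^+$ and at most $0.301d^+(v)$ outside $W^-$.

For $W^-\subseteq W\subseteq W^+$, let both children inherit the orientation. Passing from $\lambda_j$ to $\lambda_{j-1}$ and recomputing out-degrees multiplies the surcharge of a charged edge by at most
\[
 \begin{cases}
 1.2\sqrt{0.711}&\text{in the inner child},\\
 1.2\sqrt{0.301}&\text{in the outer child, if its tail is kept},\\
 1.2&\text{in the outer child otherwise}.
 \end{cases}
\]
Define $\fin(W)$ and $\fout(W)$ as the edge counts of the respective children, plus the surcharges of their charged edges multiplied by these factors. Up to negligible errors, they bound the weights $w_{j-1}$ of the children.

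Apart from the edges joining $B$ to $B\cup S$, an edge lies in $H[W^-]$ with probability at most $0.49$. Any edge lies in $H\langle W^+\rangle$ with probability at most $1-0.71^2<\frac12$. The expected multiples of a surcharge appearing in $\fin(W^-)$ and in $\fout(W^+)$ are at most
\[
 1.2\cdot0.49\sqrt{0.711}<\tfrac12
 \qquad\text{and}\qquad
 1.2\bigl(0.3+0.203\sqrt{0.301}\bigr)<\tfrac12 .
\]
Finally, for all $W$ at once, the multiple appearing in $\fin(W)+\fout(W)$ is at most a number $\xi$ determined by the two labels of the edge. It is $1.2$ if the tail is not kept, $1.2\sqrt{0.301}$ if the tail is kept and the head is dropped, and $1.2\sqrt{0.711}$ otherwise. Its expectation is
\[
 1.2\bigl(0.3+0.203\sqrt{0.301}+0.497\sqrt{0.711}\bigr)<0.997 .
\]
By \eqref{eq:var}, the sums $\fin(W^-)$, $\fout(W^+)$ and $\sum\xi\cdot(\text{surcharge})$ have standard deviations $O(2^j\Delta^{-1/4})$. Some labelling therefore satisfies the Chernoff bounds and the hypotheses of Lemma~\ref{lem:balance}, with $T=\frac12w_j(H)+O(2^j\Delta^{-1/4})$ and negligible $\ell$. This proves \eqref{eq:step1}.
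\end{proof}

\begin{corollary}[many leaves]\label{cor:leaves}
Let $k$ be sufficiently large and $e(G)\le2^k$. If some vertex has at least $2^{(1-\eta)k}$ neighbors of degree one, then $c(G)\le k$.
\end{corollary}

\begin{proof}
Take that vertex as the root and remove its leaves. Apply Theorem~\ref{thm:rooted}, and restore the leaves by Lemma~\ref{lem:leaves}.
\end{proof}

\section{Exact halving and complete split graphs}\label{sec:4}

The outer child of a first test on $K_n$ is a complete split graph $K_a\vee\overline K_v$. Here $\vee$ joins every vertex of the first graph to every vertex of the second. Our aim is to solve these graphs with slack $o(n)$.

\subsection{Joins and their children}

We work with joins $K_a\vee J$, where $J$ is an arbitrary graph on $b$ vertices. Call the clique $K_a$ the \emph{core}. An isolated vertex of $J$ is \emph{plain}, and $p$ denotes the number of plain vertices.

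A test is specified by a set $X$ of $x$ core vertices and a set $D\subseteq V(J)$ of \emph{dropped} vertices: take $W=X\cup(V(J)\setminus D)$. The inner child is $K_x\vee(J-D)$, and its edge count is
\begin{equation}\label{eq:inner}
 \binom x2+x(b-|D|)+e(J-D).
\end{equation}
The outer child is $K_{a-x}\vee J^*$. The graph $J^*$ has vertex set $V(J)\cup X$, and consists of the edges of $J$ meeting $D$ together with all edges between $X$ and $D$. A plain vertex that is not dropped stays plain in both children.

Fix $\eps=\eta/100$. By the prime number theorem there is an integer $A\ge1/\eps$ such that, for each $a\ge A$, some prime $x(a)$ satisfies
\[
 (\tfrac12+\eps)a\le x(a)\le(\tfrac12+2\eps)a .
\]
For $3\le a<A$, use Bertrand's postulate to choose a prime $x(a)$ with $a/2<x(a)<a$. Put $x(2)=1$. For every $a\ge3$, the prime $x=x(a)$ satisfies
\begin{equation}\label{eq:prime}
 x-\frac a2\ge\frac a{2A},\qquad x\le A(a-x).
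\end{equation}
Finally put $L=20A^2/\eps$.

A \emph{gear} in $K_a\vee J$ is a pair of disjoint sets $\Gamma,\Lambda\subseteq V(J)$ with $|\Gamma|\ge Aa$ and $1\le|\Lambda|\le Aa$, such that, in $J$,
\begin{itemize}
\item every vertex of $\Gamma$ has neighborhood exactly $\Lambda$, and
\item all vertices of $\Lambda$ have the same neighborhood.
\end{itemize}
Both sets are then independent. A join is \emph{tunable} at budget $j$ if it has at most $2^j-Aa$ edges, or if it has at most $2^j$ edges and a gear. Gears arise in outer children:
\begin{equation}\label{eq:gear}
 \text{if $1\le x\le A(a-x)$ and at least $Aa$ plain vertices are dropped, the outer child has a gear.}
\end{equation}
Indeed, take the dropped plain vertices as $\Gamma$ and take $\Lambda=X$.

\subsection{Exact halving}

\begin{lemma}[one exact test]\label{lem:exact}
Let $K_a\vee J$ have $e$ edges and be tunable at budget $j$. Suppose that $a\ge2$, $p\ge La$ and $ap\ge L\sqrt e$. There is a test with $x=x(a)$ such that each child has at most $2^{j-1}$ edges and at least $(a/(2x)-\eps)p$ plain vertices. If $a\ge3$, both children are tunable at budget $j-1$.
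\end{lemma}

\begin{proof}
We enlarge $D$ gradually, and call \eqref{eq:inner} the inner count. First let $a\ge3$. If $e\le2^j-Aa$, put $\Gamma=\Lambda=\varnothing$ and $T=\lceil(e-Aa)/2\rceil$. Otherwise take a gear, shrink $\Gamma$ to exactly $Aa$ vertices, and put $T=\lfloor e/2\rfloor$. In both cases
\[
 ap/2-Aa\le T\le e/2\le ab/2+a^2/4+e(J)/2 .
\]
Put $R=2Aa^2$. There are four steps.

\emph{Step 1.} Drop $Aa$ plain vertices. If there is a gear, also drop vertices of $\Lambda$ so that the number $h$ remaining is not divisible by $x$. We may take $h=\lceil|\Lambda|/2\rceil$ or, when $x$ divides that number, one more. The vertices of $\Lambda$ are independent and have equal degrees, so this removes at most half the edges of $J$. At most $2Aa$ vertices have been dropped. By \eqref{eq:prime}, the inner count exceeds $T$ by at least
\[
 (x-a/2)b-3Aa^2\ge ab/(2A)-3Aa^2\ge R .
\]

\emph{Step 2.} Let $O$ be the set of vertices of $J$ that are neither plain nor in $\Gamma\cup\Lambda$. Repeatedly drop a vertex of least degree in the remaining part of $J[O]$, as long as the inner count stays at least $T+R$. Such a vertex has at most $\sqrt{2e}$ remaining neighbors in $O$, and its other neighbors in the inner child lie in $X\cup\Lambda$. Hence either all of $O$ is dropped, or the inner count ends below $T+4Aa^2+\sqrt{2e}$.

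\emph{Step 3.} If there is a gear, dropping a vertex of $\Gamma$ lowers the inner count by $x+h$, which is coprime to the prime $x$. Drop at most $x-1$ of these vertices to make the count congruent to $T$ modulo $x$. This costs at most $x(x+h)\le R$, so the count remains at least $T$.

\emph{Step 4.} Dropping a plain vertex lowers the inner count by $x$. Drop plain vertices until the count lies in $[T,T+x)$.

We check that enough plain vertices exist, and bound the number $p'$ that remain. If all of $O$ was dropped, the inner count is at most $4A^2a^2$ plus $x$ times the current number of plain vertices. Since $T>4A^2a^2$, they cannot run out, and
\[
 p'\ge\frac{T-4A^2a^2}{x}\ge\frac{ap}{2x}-10A^2a .
\]
Otherwise Step~4 drops at most $(4Aa^2+\sqrt{2e})/x\le8Aa+3p/L$ vertices, and $p'\ge p-9Aa-3p/L$. In either case the choice of $L$ gives $p'\ge(a/(2x)-\eps)p$.

If there is a gear, the final inner count is exactly $T$, so both children have at most $2^{j-1}$ edges. The remaining parts of $\Gamma$ and $\Lambda$ form a gear in the inner child, because $Aa-x\ge Ax$ and $1\le h\le(Aa+3)/2\le Ax$. In the other case the outer child has at most $(e+Aa)/2\le2^{j-1}$ edges, and the inner child has at most $2^{j-1}-Aa+x\le2^{j-1}-Ax$. In both cases the outer child has a gear by \eqref{eq:gear}.

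Now let $a=2$ and $x=1$. From $2b+1\le2^j$ we get $b+1\le2^{j-1}$. With $D=\varnothing$ the outer child has $b+1$ edges, so we are done unless the inner count exceeds $2^{j-1}$. In that case drop nonplain vertices as in Step~2, as long as the count stays at least $2^{j-1}$. They cannot all be dropped, since the count would then be at most $b$. The final excess is therefore below $1+\sqrt{2e}\le\eps p$. Remove it exactly by dropping plain vertices.
\end{proof}

\begin{proposition}[tunable joins]\label{prop:tunable}
Let $k$ be sufficiently large. A join that is tunable at budget $k$, with $p\ge La$ and $ap\ge2^k/k$, is solvable in $k$ tests.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:exact} on every branch until the core is a single vertex. We verify its hypotheses along a branch by following $p$ and $\rho=ap/2^j$, where $j$ is the current budget.

A step with $a\ge A$ multiplies $a$ by a factor between $\frac12-2\eps$ and $\frac12+2\eps$, and multiplies $p$ by at least $1-5\eps$. Thus $p/a$ increases, while both $p$ and $\rho$ are multiplied by at least $1-9\eps\ge2^{-20\eps}$. There are fewer than $A$ steps with $a<A$, and each multiplies $p$ and $\rho$ by at least $1/(2A)$.

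Initially $\rho\ge1/k$ and $p\ge\sqrt{ap}\ge2^{k/2}/\sqrt k$. There are at most $k$ steps. For large $k$ it follows that always $p\ge2^{k/3}$, hence $j\ge k/3$, and that
\[
 \rho\ge2^{-21\eps k}\ge2^{-\eta j}.
\]
These bounds give $ap\ge L\,2^{j/2}$ at every step, and $p\ge La$ once $a<A$. So the lemma remains applicable. When $a=1$, the plain vertices are leaves at the core vertex and $p\ge2^{(1-\eta)j}$. Corollary~\ref{cor:leaves} finishes the branch.
\end{proof}

\subsection{Approximate halving}

A complete split graph has no gear, and in our application its slack is smaller than its core. Until it becomes tunable, we reduce the rounding error by choosing $x$ well. The next lemma is a standard second-difference argument.

\begin{lemma}[small remainder]\label{lem:remainder}
Let $n$ be sufficiently large, and let $I\subseteq[n^{0.99},n]$ be an interval of length $n^{0.9}$. Let $T$ be an integer with $x^2/10\le T\le2nx$ for all $x\in I$. Then some odd integer $x\in I$ satisfies $T-x\lfloor T/x\rfloor\le n^{0.9}$.
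\end{lemma}

\begin{proof}
On $I$ the function $f(x)=T/x$ has $1/(5n)\le f''\le4n^{-0.98}$. Put $\delta=n^{-0.1}$, $h=2\lceil n^{0.2}\rceil$ and $g(x)=f(x+h)-f(x)$. Then $0.4n^{-0.8}\le g'\le10n^{-0.78}$ wherever $x,x+h\in I$. As $x$ runs through the odd integers in the first half of $I$, the value $g(x)$ increases by more than two, in steps of size $o(\delta)$. Choose such an $x_1$ with the fractional part of $g(x_1)$ in $[\delta/3,2\delta/3]$.

For $0\le i\le5/\delta$, the points $x_1+ih$ are odd and lie in $I$, and $g(x_1+ih)=g(x_1)+o(\delta)$. Modulo one, the values $f(x_1+ih)$ therefore advance by between $\delta/4$ and $\delta$ at each step. They go all the way round the circle, so one of them has fractional part at most $\delta$. At that point the remainder is at most $\delta x\le n^{0.9}$.
\end{proof}

\begin{proposition}[complete split graphs]\label{prop:split}
Let $n=a+v$ be sufficiently large, with $v/3\le a\le v/2$ and $2^k\le n^2$. If $K_a\vee\overline K_v$ has at most $2^k-n^{0.995}$ edges, it is solvable in $k$ tests.
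\end{proposition}

\begin{proof}
We use $a,b,p,e,j$ for the parameters, edge count and budget of the current join. Every join that we split here has $n^{0.994}<a\le b$. It also has a set $Z$ of $O(n^{0.9})$ nonplain vertices meeting every edge of $J$, initially empty. In particular $e=(1+o(1))(a^2/2+ab)$.

All tests have the same form. We choose an integer $T=e/2+O(n)$ and an interval $I\subseteq[0.4a,0.6a]$ of length $n^{0.9}$. Take $x$ from Lemma~\ref{lem:remainder}, and put
\[
 y=\lfloor T/x\rfloor-(x-1)/2 .
\]
Drop $Z$ and $b-|Z|-y$ plain vertices; we check below that this is possible. The inner child is $K_x\vee\overline K_y$. It has $x\lfloor T/x\rfloor$ edges, a number in $[T-n^{0.9},T]$. In the outer child, the dropped set meets every edge of $J^*$.

Initially $e\ge3n^2/16\ge2^k/6$. Each test halves $e$ up to an error $O(n)$, and $e$ stays of order at least $n^{1.98}$. Hence $e\ge2^j/7$ in all the joins that arise.

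\emph{Shrinking the core on every branch.} Fix $t_0$ with $0.6^{t_0}\le1/(200L)$. For the first $t_0$ tests take $T=\lfloor e/2\rfloor$ and $I=[x_0,x_0+n^{0.9}]$, where $x_0>0$ solves
\[
 x_0(x_0-1)/2+x_0(b-|Z|)=T .
\]
Since $a\le b$, substitution shows that $0.49a\le x_0\le0.59a$. Both new cores thus have between $0.4a$ and $0.6a$ vertices, and so remain of order $n$. Consequently $0\le b-|Z|-y=O(n^{0.9})$. Only $O(n^{0.9})$ plain vertices are lost at each test, and the dropped set serves as the new $Z$ in the outer child. Each child has at most $e/2+n^{0.9}+1$ edges. As $v\ge2n/3$, every join reached after $t_0$ tests satisfies
\begin{equation}\label{eq:lopsided}
 p\ge0.6b,\qquad p\ge100La,
\end{equation}
and has slack at least $2^{-t_0-1}n^{0.995}$.

\emph{Keeping the slack on the inner branch.} Consider a join satisfying \eqref{eq:lopsided}, with $a>n^{0.994}$ and slack at least $\sigma$, where $0\le\sigma\le n$. Take
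\[
 T=\lceil(e-\sigma)/2+n^{0.9}\rceil,\qquad I=[0.52a,\,0.52a+n^{0.9}].
\]
Since $a\le b/100$, we have $y=b/1.04+(0.25/0.52-0.26)a+o(b)\in[0.96b,0.97b]$. The number of plain vertices dropped is therefore between $0.02b$ and $0.04b$.

The outer child has at most $(e+\sigma)/2\le2^{j-1}$ edges. It has a gear by \eqref{eq:gear}, because $0.02b\ge Aa$. Its core has $(0.48+o(1))a$ vertices and it has at least $0.56b$ plain vertices. The product of these numbers is at least $ab/4\ge e/8\ge2^j/56$. Proposition~\ref{prop:tunable} solves this child.

The inner child is a complete split graph. It again satisfies \eqref{eq:lopsided}, its core has at most $0.53a$ vertices, and its slack is at least $\sigma-n^{0.9}-1$. Repeat this test on the inner branch until $a\le n^{0.994}$, which takes $O(\log n)$ steps. The slack is then still of order at least $n^{0.995}$, so it exceeds $Aa$. The graph is tunable and has $ap\ge e/2\ge2^j/14$. Proposition~\ref{prop:tunable} solves it.
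\end{proof}

\section{The exact thresholds}\label{sec:5}

We now prove Theorem~\ref{thm:main}.

\subsection{The first-test bound}

A first test on $K_n$ has children $K_m$ and $K_{n-m}\vee\overline K_m$. The second has $\binom n2-\binom m2$ edges. Hence
\begin{equation}\label{eq:upper}
 \binom{n_t}2\le\binom{n_{t-1}}2+2^{t-1}.
\end{equation}
Counting gives $n_3\le4$, and \eqref{eq:upper} then gives $n_4\le5$ and $n_5\le7$. Put $q=2^s$ with $s\ge3$, and suppose that $n_{2s-1}\le q-1$. Two applications of \eqref{eq:upper} give
\[
 \binom{n_{2s}}2\le q^2-\tfrac32q+1,\qquad
 \binom{n_{2s+1}}2\le2q^2-\tfrac32q+1<\binom{2q}2 .
\]
By induction $n_{2s-1}\le2^s-1$ for all $s\ge3$. The first inequality is equivalent to $(2n_{2s}-1)^2\le8q^2-12q+9$, which is the even upper bound.

Conversely, Theorem~\ref{thm:all} and counting give $n_{t-1}=(1+o(1))2^{t/2}$. Let $t$ be large, and let $n$ be the largest integer with
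\begin{equation}\label{eq:lower}
 \binom n2\le\binom{n_{t-1}}2+2^{t-1}-n^{0.995}.
\end{equation}
Then $n/n_{t-1}\to\sqrt2$, and $\frac13<\sqrt2-1<\frac12$. Take $m=n_{t-1}$ in the first test. Proposition~\ref{prop:split} solves the outer child in $t-1$ tests. Thus, for large $t$, \emph{every $n$ satisfying \eqref{eq:lower} is at most $n_t$.}

\subsection{Odd budgets}

The recursion \eqref{eq:lower} starts from an unknown value, so we must show that it catches up with the upper bound. Put $z_t=n_t-\frac12$ and $\delta_t=2^{(t+1)/2}-z_t$. Since $n_t+1$ violates \eqref{eq:lower},
\[
 (z_t+1)^2>z_{t-1}^2+2^t-o(2^{t/2}).
\]
The convex function $\sqrt{z^2+2^t}$ lies above its tangent at $z=2^{t/2}$, whose slope is $1/\sqrt2$. Therefore
\begin{equation}\label{eq:contract}
 \delta_t\le\delta_{t-1}/\sqrt2+1+o(1).
\end{equation}
It follows that $\limsup\delta_t\le2+\sqrt2<7/2$. The number $\delta_{2s-1}$ is half an odd integer, and is at least $3/2$ by the upper bound. For large $s$ it is thus $3/2$ or $5/2$. We need to exclude $5/2$.

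Let $s$ be large. If $\delta_{2s}\le2.1$, then \eqref{eq:contract} gives $\delta_{2s+1}<5/2$, so $\delta_{2s+1}=3/2$. In turn this gives $\delta_{2s+2}\le2.1$. It is therefore enough to find arbitrarily large $s$ with $\delta_{2s}\le2.1$.

By \eqref{eq:contract} we always have $\delta_{2s}<2.8$. Also $\delta_{2s}\equiv2^s\sqrt2+\frac12$ modulo one. Hence $\delta_{2s}\le2.1$ whenever the fractional part of $2^s\sqrt2$ lies in $[0.3,0.6]$. This happens infinitely often. The fractional parts are nonzero, and each is twice its predecessor modulo one. Repeated doubling takes a point of $(0.6,1)$ into $(0.2,0.6]$, and takes a point of $(0,0.3)$ into $[0.3,0.6)$. We conclude that $n_{2s-1}=2^s-1$ for all large $s$.

\subsection{Even budgets}

Let $q=2^s$, let $\nu$ be the claimed value of $n_{2s}$, and put
\[
 \sigma=\binom{q-1}2+2^{2s-1}-\binom\nu2\ge0 .
\]
We show that $\sigma\ge q^{0.999}$ for all large $s$. Since $\nu=O(q)$ and $n_{2s-1}=q-1$, the integer $\nu$ then satisfies \eqref{eq:lower} at $t=2s$, which completes the proof.

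We use the following case of Schlickewei's $p$-adic Subspace Theorem \cite{Sch77}, in the manner of Corvaja and Zannier's work on power sums \cite{CZ98}. Let $\ell_0,\ell_1,\ell_2$ be linearly independent linear forms in three variables with real algebraic coefficients, and let $\theta>0$. Then the nonzero vectors $\mathbf x\in\mathbb Z^3$ with
\[
 \prod_{i=0}^2|\ell_i(\mathbf x)|\,|x_i|_2<\Bigl(\max_i|x_i|\Bigr)^{-\theta}
\]
lie in finitely many proper subspaces of $\mathbb Q^3$. Here $|\cdot|_2$ is the $2$-adic absolute value.

Suppose that $\sigma<q^{0.999}$ for infinitely many $s$, and put $y=2\nu-1$. Expansion gives $16\sigma=(4q-3)^2+9-2y^2$, so
\[
 |4q-3-\sqrt2\,y|=O(q^{-0.001}).
\]
Take $\mathbf x=(1,q,y)$ and the forms $x_0$, $x_1$ and $4x_1-3x_0-\sqrt2\,x_2$. As $|q|_2=1/q$, the product above is $O(q^{-0.001})$. The theorem applies with $\theta=0.0005$. Hence one nontrivial rational relation $c_0+c_1q+c_2y=0$ holds for infinitely many $s$. Dividing by $q$ and passing to the limit gives $c_1+2\sqrt2\,c_2=0$. This forces $c_1=c_2=0$ and then $c_0=0$, a contradiction. Theorem~\ref{thm:main} is proved. \qed

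\section{Star forests within one quantitative test}\label{sec:6}

Let $g_k(1)\ge g_k(2)\ge\cdots$ be the entries of $N(k)$, padded with zeros. They are determined by $N(0)=(1)$ and
\begin{equation}\label{eq:canon}
 g_{k+1}(i)=g_k(i)+g_k(\lceil i/2\rceil).
\end{equation}
Put $H_k(t)=g_k(1)+\cdots+g_k(t)$. The condition $a\preceq_wN(k)$ means that $a_1+\cdots+a_t\le H_k(t)$ for every $t$. We use Aigner's theorem that $M(F(N(k)))\le k$; see \cite[Proposition 3.24]{A88} or \cite[Section 2.3]{Kar26a}.

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
It suffices to pack items of sizes $a_i$ into bins of capacities $g_{k+1}(1),g_{k+1}(2),\ldots$. A packing maps the centre of each star to the centre of a star of $F(N(k+1))$, and maps leaves injectively to leaves. Replacing each tested set by its preimage then gives a strategy for $F(a)$.

Insert the items in decreasing order, each into any bin with room for it. Suppose that item $i$, of size $s=a_i$, is the first that does not fit. Let $m$ be the number of bins of capacity at least $s$. Each of them is nonempty, so $i>m$, and each has less than $s$ unused space. By \eqref{eq:canon} and the concavity of $H_k$,
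\[
 H_{k+1}(m)=H_k(m)+H_k(\lceil m/2\rceil)+H_k(\lfloor m/2\rfloor)\ge2H_k(m).
\]
Counting the contents of these $m$ bins gives
\[
 H_k(i)\ge a_1+\cdots+a_i>H_{k+1}(m)-ms\ge2H_k(m)-ms .
\]
On the other hand, $2g_k(m+1)\le g_{k+1}(m+1)<s$, and $is\le a_1+\cdots+a_i\le H_k(i)$. Hence
\[
 2H_k(i)\le2H_k(m)+(i-m)s\le2H_k(m)-ms+H_k(i),
\]
contradicting the preceding inequality.
\end{proof}

If $k$ is the least budget at which $a\preceq_wN(k)$, then $M(F(a))$ is therefore $k$ or $k+1$. The counterexamples of \cite{Kar26a} show that the second value occurs for every $k\ge6$.

\section{Open questions}\label{sec:7}

We do not know whether the formulas of Theorem~\ref{thm:main} hold for every $s\ge3$. The upper bounds do. Our starting budget for the odd formula is computable but enormous. An effective even formula would follow from an effective lower bound on $\sigma$, or from a version of Proposition~\ref{prop:split} that needs only bounded slack.

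The constant $\eta=5\cdot10^{-8}$ in Theorem~\ref{thm:all} is surely far from best possible. The graph $K_{2^s}$ has $2^{2s-1}-2^{s-1}$ edges and needs more than $2s-1$ tests, so $\eta$ cannot exceed $1/2$. Does slack $O(2^{k/2})$ suffice for every graph? The conjecture of Chang and Hwang asks for no slack at all in the bipartite case.

Finally, Theorem~\ref{thm:stars} leaves two candidate values for the quantitative cost of a star forest. Deciding between them is the problem of finding a criterion for individual forests, raised in \cite[Section 6]{Kar26a}.

\section*{Data and code availability}

No data, code or computer certificates are used in the proofs.

\begin{thebibliography}{Kar26b}
\bibitem[A86]{A86} M. Aigner, ``Search problems on graphs,'' \emph{Discrete Applied Mathematics} 14 (1986), 215--230.

\bibitem[A88]{A88} M. Aigner, \emph{Combinatorial Search}, Wiley--Teubner, 1988.

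\bibitem[AT93]{AT93} I. Alth\"ofer and E. Triesch, ``Edge search in graphs and hypergraphs of bounded rank,'' \emph{Discrete Mathematics} 115 (1993), 1--9.

\bibitem[CH81]{CH81} G. J. Chang and F. K. Hwang, ``A group testing problem on two disjoint sets,'' \emph{SIAM Journal on Algebraic and Discrete Methods} 2 (1981), 35--38.

\bibitem[CHL82]{CHL82} G. J. Chang, F. K. Hwang and S. Lin, ``Group testing with two defectives,'' \emph{Discrete Applied Mathematics} 4 (1982), 97--102.

\bibitem[CZ98]{CZ98} P. Corvaja and U. Zannier, ``Diophantine equations with power sums and universal Hilbert sets,'' \emph{Indagationes Mathematicae} 9 (1998), 317--332.

\bibitem[D94]{D94} P. Damaschke, ``A tight upper bound for group testing in graphs,'' \emph{Discrete Applied Mathematics} 48 (1994), 101--109.

\bibitem[DH00]{DH00} D.-Z. Du and F. K. Hwang, \emph{Combinatorial Group Testing and Its Applications}, second edition, World Scientific, 2000.

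\bibitem[DL13]{DL13} C. Deppe and V. S. Lebedev, ``Group testing problem with two defectives,'' \emph{Problems of Information Transmission} 49 (2013), 375--381.

\bibitem[FHJ22]{FHJ22} S. H. Florin, M. H. Ho and Z. Jiang, ``On the binary adder channel with complete feedback, with an application to quantitative group testing,'' \emph{IEEE Transactions on Information Theory} 68 (2022), 2839--2856.

\bibitem[JC07]{JC07} J. S.-T. Juan and G. J. Chang, ``Group testing in graphs,'' \emph{Journal of Combinatorial Optimization} 14 (2007), 113--119.

\bibitem[Kar26a]{Kar26a} F. Karpelevitch, \emph{Aigner's majorization conjecture in quantitative group testing: counterexamples and eventual sufficiency for star forests}, arXiv:2609.38284, 2026.

\bibitem[Kar26b]{Kar26b} F. Karpelevitch, \emph{Certified exact bounds for adaptive quantitative group testing with two defectives}, arXiv:2609.38489, 2026.

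\bibitem[S68]{S68} M. Sobel, ``Binomial and hypergeometric group-testing,'' \emph{Studia Scientiarum Mathematicarum Hungarica} 3 (1968), 19--42.

\bibitem[Sch77]{Sch77} H. P. Schlickewei, ``The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem,'' \emph{Archiv der Mathematik} 29 (1977), 267--270.

\bibitem[T96]{T96} E. Triesch, ``A group testing problem for hypergraphs of bounded rank,'' \emph{Discrete Applied Mathematics} 66 (1996), 185--188.
\end{thebibliography}
\end{document}
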